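# Uniqueness of pseudo-Anosov gluings without transitivity and in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut a pseudo-Anosov flow along a closed transverse surface, and reglue it by a homotopic map so that the result is again pseudo-Anosov. We prove that the two flows are orbit equivalent, compatibly with the natural marking, if and only if parallel closed stable and unstable leaves on the surface occur in the same order. The flows need not be transitive, the manifolds need not be orientable, and the surface may have any genus. In particular, we remove transitivity and orientability from the uniqueness theorem of Béguin and Yu, which answers a question of Béguin, Bonatti and Yu in full.

## 1. Introduction

Flows are topological pseudo-Anosov flows on closed connected 3-manifolds, as in [BM]. This includes all Anosov flows. An *orbit equivalence* is a homeomorphism taking oriented orbits to oriented orbits.

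Let $\Sigma$ be a nonempty closed surface, possibly disconnected, which is *transverse* to a flow $\varphi$: the map $(x,t)\mapsto\varphi^t(x)$ embeds $\Sigma\times[-\varepsilon,\varepsilon]$. Cutting along $\Sigma$ gives a *plug* $U$. This is a compact manifold foliated by oriented orbits, which enter through $\partial^{in}U$ and leave through $\partial^{out}U$. We identify orbit equivalent plugs. A *pseudo-Anosov gluing* is a homeomorphism $\psi:\partial^{out}U\to\partial^{in}U$ such that the orbits of $U/\psi$ are those of a pseudo-Anosov flow.

Let $\Lambda$ be the union of the orbits missing $\partial U$. Let $L^s\subset\partial^{in}U$ and $L^u\subset\partial^{out}U$ consist of the points whose forward, respectively backward, orbit stays in $U$. **We assume $\Lambda\ne\emptyset$.** Otherwise $\Sigma$ is a global section, which is the classical case of surface homeomorphisms.

### Previous results

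Béguin, Bonatti and Yu constructed Anosov flows, transitive or not, by gluing hyperbolic plugs. They asked whether strongly isotopic gluings give orbit equivalent flows [BBY, Question 1.7].

* Béguin and Yu [BY], extending Barbot [Ba2], proved this for **transitive** flows on **orientable** manifolds.
* The strongest general result I know is due to Barthelmé and Paulet [BP]. They glue pseudo-Anosov pieces along quasi-transverse **tori**. They show that homotopic gluings with the same "complete bar code" (finite data describing the induced foliations) have the same free homotopy classes of periodic orbits. When one flow is **transitive**, they deduce orbit equivalence, building on [BFM].
* Special families were classified by Barbot and Fenley [BF] (totally periodic flows) and by Yang and Yu [YY] (non-transitive flows on the Franks–Williams manifold).
* Under a different hypothesis, a common almost transverse finite depth foliation, Landry and Taylor [LT] prove uniqueness for flows without perfect fits on atoroidal manifolds.

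Free homotopy data do not suffice for the non-transitive case. If $\Sigma$ separates basic sets, no periodic orbit crosses it, and these data are the same for all homotopic gluings.

### New results

Let $\psi_1,\psi_2$ be pseudo-Anosov gluings of $U$, giving flows $\varphi_i$ on $M_i=U/\psi_i$. Fix a homotopy from $\psi_1$ to $\psi_2$. Nothing is required of the intermediate maps.

Put $G=\pi_1(M_1)$ and cut $\tilde M_1$ along the preimage of $\Sigma$, so that $\tilde M_1=\tilde U/\tilde\psi_1$. The boundary components of $\tilde U$ are planes (Lemma 1). Lifting the homotopy gives a $G$-equivariant gluing $\tilde\psi_2$ pairing the same planes, and $\tilde U/\tilde\psi_2$ is the universal cover of $M_2$. Thus $G$ is also the fundamental group of $M_2$. For both flows we identify the lifts of $\Sigma$ with the entrance planes $P_e$ of $\tilde U$, each oriented arbitrarily.

A *closed line* in $P_e$ is a lift of a closed leaf of the stable or unstable foliation induced on $\Sigma$. By Lemma 1, it is the trace of a separatrix of a lifted periodic orbit of $\Lambda$. We name the line by this separatrix. It therefore makes sense to say that the same closed line occurs in $P_e$ for both flows, although its position may differ.

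Two closed lines in $P_e$ are *parallel* if some $g\in G\setminus\{1\}$ preserves both. They are then disjoint, and we orient both in the direction of $g$.

> **Order condition.** Whenever a stable closed line $c$ and a parallel unstable closed line $d$ occur in $P_e$ for both flows, $d$ lies on the same side of $c$ (left or right) for both flows.

**Theorem A.** *The order condition holds if and only if there is an orbit equivalence $M_1\to M_2$ with a $G$-equivariant lift that maps every lifted periodic orbit of $\Lambda$ to itself.*

For transverse gluings this goes beyond [BY] and [BP] in three ways: it gives orbit equivalence without transitivity, it needs no orientability, and it allows every genus. Quasi-transverse tori containing periodic orbits, which [BP] also allows, are not treated here.

**Corollary B.** *Suppose that $\varphi_1$ has no stable closed line parallel to an unstable one. This holds, for instance, if no nontrivial element of $G$ preserves two lifted orbits. Then every pseudo-Anosov gluing homotopic to $\psi_1$ gives a flow orbit equivalent to $\varphi_1$.*

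For the next statement, recall the terminology of [BY]. A gluing of a hyperbolic plug is *strongly transverse* if $L^s$ and $\psi(L^u)$ are transverse and each complementary region of their union is a disc bounded by four arcs, alternately stable and unstable. A *strong isotopy* is a path of hyperbolic plugs with strongly transverse gluings. The complementary regions of *filling* laminations are strips, so they are simply connected.

**Corollary C.** *Two Anosov flows obtained from strongly isotopic gluings of hyperbolic plugs are orbit equivalent, provided the plugs have filling laminations, or contain neither attractors nor repellers.*

Both provisos hold in the construction of [BBY], so this answers their Question 1.7. The second is automatic for transitive flows, so Corollary C contains the main theorem of [BY].

Call a gluing *short* if all closed stable leaves on $\Sigma$ lie in $L^s$ and all closed unstable leaves lie in $\psi(L^u)$. This is automatic in the setting of Corollary C, and also when the interior of $U$ is a finite-volume hyperbolic manifold.

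**Corollary D.** *Let $\partial U$ consist of tori, and fix a homotopy class of gluings. Let $a_j,b_j$ count the closed leaves of $L^s,L^u$ on the $j$-th torus of $\Sigma$. The short pseudo-Anosov gluings in this class give at most*
$$\prod_j\frac{(a_j+b_j-1)!}{(a_j-1)!\,(b_j-1)!}$$
*orbit equivalence classes. The product runs over the tori where both families are nonempty and have the same slope.*

*In particular, if the interior of $U$ is finite-volume hyperbolic, a closed orientable manifold carries only finitely many pseudo-Anosov flows obtained by gluing $U$, up to orbit equivalence.*

Such finiteness was predicted in [BY] and is proved for transitive flows in [BP]. Corollary D includes the non-transitive flows.

**Method.** As in [Ba2] and [BY], we build an equivariant homeomorphism of orbit spaces from the order of leaves. Instead of a symbolic coding we use only the leaves of periodic orbits of $\Lambda$. These leaves are dense (Section 4). Two inductions along the tree dual to $\Sigma$ show that their intersections and relative positions are the same for both flows (Section 5).

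## 2. Standard facts

Let $\mathcal O$ be the orbit space of the lifted flow. Write $s(x),u(x)$ for the stable and unstable leaves of $x\in\mathcal O$.

A *sector* of a leaf is a component of its complement, and a *face* is the boundary of a sector. A *rectangle* is an embedded square on which the two foliations are the product ones. Its horizontal and vertical segments are *plaques*. A point is *periodic* if its stabilizer is nontrivial. A *prong* at a periodic point $p$ is a component of $s(p)\setminus\{p\}$ or of $u(p)\setminus\{p\}$.

We use the following facts, none of which requires transitivity. See [BM] for general background. Here and below, statements also hold with stable and unstable exchanged and time reversed.

**(F1)** [Ba1, FM] The space $\mathcal O$ is a plane, and lifted orbits are properly embedded. Each leaf is a properly embedded line, or a properly embedded star with one singular point. Singular points are periodic and form a closed discrete set, which is empty or infinite. A stable and an unstable leaf meet at most once. Each compact segment of a face is a side of a rectangle in the closure of the corresponding sector. If each of two stable leaves meets each of two unstable leaves, the four leaves bound a rectangle.

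**(F2)** Orbits in one unstable leaf are backward asymptotic after reparametrization. For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $x,x'\in\tilde M$ are joined in an unstable leaf by a path of diameter less than $\eta$, then the backward orbit of $x$ lies within $\varepsilon$ of the orbit of $x'$.

**(F3)** [BBM, §§1–2] A nontrivial element preserving a leaf fixes a point of it, and a leaf contains at most one periodic point. For periodic $p$, choose $g_p\in G$ translating the orbit $p$ backward and preserving all its prongs. Then $g_p$ contracts $s(p)$ to $p$, and $g_p^{-1}$ contracts $u(p)$ to $p$. The union of the stable leaves of periodic points is dense.

**(F4)** (Fenley; see [Fe2, Theorem 3.7].) Suppose $[0,1]\times[0,\infty)$ embeds in $\mathcal O$ so that each $[0,1]\times\{t\}$ is stable and each $\{r\}\times[0,\infty)$ is an unstable ray, proper in $\mathcal O$. Then the flow is a suspension Anosov flow. In particular, every stable leaf meets every unstable leaf.

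**(F5)** (Barbot [Ba1, Théorème 3.4]; see [BM] for pseudo-Anosov flows.) An equivariant homeomorphism between orbit spaces that preserves the stable and the unstable foliation is induced by an equivariant lift of an orbit equivalence.

## 3. Shadows

Sections 3 and 4 concern a single flow.

Each component $P_e$ of the preimage of $\Sigma$ separates $\tilde M$. The dual graph is therefore a tree $T$, whose edges $e$ are directed by the flow. Its vertices $v$ correspond to the components $U_v$ of $\tilde U$. The stabilizer $G_e$ acts freely, properly and cocompactly on $P_e$.

An orbit $x$ crosses each $P_e$ at most once, from the *negative* to the *positive* side. It thus follows a directed path in $T$ from $\alpha(x)$ to $\omega(x)$, each of which is a vertex or an end of $T$.

An orbit that comes close enough to $P_e$ crosses it within a short time. Hence two forward asymptotic orbits cannot end on opposite sides of $P_e$. So **$\omega$ is constant on stable leaves, and $\alpha$ is constant on unstable leaves.**

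Let $\mathcal O_v$ and $\mathcal O_e$ be the sets of orbits meeting $U_v$ and $P_e$. They are open and connected, and we identify the *shadow* $\mathcal O_e$ with $P_e$. Then
$$\mathcal O=\mathcal O_e^-\sqcup\mathcal O_e\sqcup\mathcal O_e^+,$$
where $\mathcal O_e^{\pm}$ is the closed set of orbits staying on the $\pm$ side. The set $\mathcal O_e^-$ is a union of stable leaves, and $\mathcal O_e^+$ is a union of unstable leaves.

A *boundary leaf* of $e$ is a stable leaf in $\mathcal O_e^-$, or an unstable leaf in $\mathcal O_e^+$, that meets $\overline{\mathcal O_e}$. For a boundary leaf $\beta$, let $S_\beta$ be the sector containing $\mathcal O_e$, and put $B_\beta=\mathcal O\setminus S_\beta$.

Let $\Pi\subset\mathcal O$ be the set of lifts of periodic orbits of $\Lambda$. A point $p\in\Pi$, its leaves and its prongs are *based at* the vertex $\alpha(p)=\omega(p)$. A periodic point outside $\Pi$ follows a bi-infinite path, which its stabilizer translates. So a periodic point belongs to $\Pi$ if $\omega(p)$ is a vertex, or if it is fixed by a nontrivial element of some $G_e$.

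The next lemma is essentially known; compare [CLR, Fe1, LMT]. We prove it in the generality we need.

**Lemma 1.**

(a) *Each leaf meets $\mathcal O_e$ in a connected set.*

(b) *For a boundary leaf $\beta$, each compact segment $I\subset\partial S_\beta$ has a* collar: *a rectangle $I\times[0,1]$ with $I\times\{0\}=I$ and $I\times(0,1]\subset\mathcal O_e$. The components of $\mathcal O\setminus\mathcal O_e$ are the sets $B_\beta$, and $P_e$ is a plane.*

(c) *Let $a$ be a prong at $p\in\Pi$. If $a\cap\mathcal O_e$ is not relatively compact in $a$, then $a\subset\mathcal O_e$ and $g_p\in G_e$.*

(d) *Each stable boundary leaf $\beta$ contains a point $p\in\Pi$, and the unstable prong at $p$ in $S_\beta$ is a closed line of $P_e$. This is a bijection between stable boundary leaves and unstable closed lines.*

*Proof.* (a) Suppose that $y\notin\mathcal O_e$ lies between two points of $\mathcal O_e$ on a stable leaf. Then $y\notin\mathcal O_e^-$, so $u(y)\subset\mathcal O_e^+$. But $u(y)$ separates the two points, and $\mathcal O_e$ is connected.

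(b) Let $\beta$ be stable. Enlarge $I$ so that its interior meets $\overline{\mathcal O_e}$. Take a rectangle $I\times[0,1]$ in $\overline{S_\beta}$ thin enough to miss $\mathcal O_e^+$. A stable plaque $I\times\{t\}$ that meets $\mathcal O_e$ misses $\mathcal O_e^-$, so it lies in $\mathcal O_e$. Such $t$ accumulate at $0$, and they form an interval by (a). This gives the collar.

The set $B_\beta$ is closed and connected. By the collars it is open in $\mathcal O\setminus\mathcal O_e$, so it is a component. Every component meets $\partial\mathcal O_e$, so every component has this form. As all components are unbounded, $\mathcal O_e$ is simply connected.

(c) By (a), $a\cap\mathcal O_e$ contains a neighbourhood of an end of $a$. So it meets its image $a\cap\mathcal O_{g_pe}$. Thus $e$ and $g_pe$ lie on one directed path starting or ending at the base vertex of $p$. Since $g_p$ fixes that vertex, $g_pe=e$. Now $a\cap\mathcal O_e$ is connected and $g_p$-invariant, so it equals $a$.

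(d) We use the Newhouse–Palis argument for boundary leaves of hyperbolic sets. Choose a nonsingular unstable segment $[y,y']$ with $y\in\beta$ and $(y,y']\subset\mathcal O_e$. Any edge crossed by $y$ is also crossed by nearby points of $(y,y']$, which cross $e$ later. So the path of $y$ always moves towards $e$, and $v=\omega(y)$ is a vertex. No point of $(y,y']$ has $\omega=v$.

Take a point $\tilde y$ on the orbit $y$. Choose $t_n\to+\infty$ and distinct $g_n\in G$ such that $g_n\tilde\varphi^{t_n}(\tilde y)$ converges to a point, lying on an orbit $z$. These points stay uniformly away from the lifts of $\Sigma$, so we may assume that $g_nv=w$ is constant.

Suppose that the leaves $g_n\beta$ are distinct. After passing to a subsequence, all $g_ny$ lie in a small rectangle with corner $z$, on stable plaques converging strictly monotonically to that of $z$. On these plaques $\omega=w$. Hence $g_n[y,y']$ is trapped between the plaques of $g_{n-1}y$ and $g_{n+1}y$, and it shrinks to $z$. By (F2), the orbit $y'$ passes arbitrarily close to $\tilde y$. This is impossible, since $y'\ne y$.

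So $\beta$ contains a periodic point $p$, and $p\in\Pi$ because $\omega(p)=v$. By (b), an initial segment of the unstable prong at $p$ in $S_\beta$ lies in $\mathcal O_e$. By (c), this prong is a closed line.

Conversely, an unstable closed line is invariant under some $g\in G_e\setminus\{1\}$. This element fixes a point $p\in\Pi$ of the leaf containing the line. As $p\notin\mathcal O_e$, the line is a prong at $p$. Then $p\in\partial\mathcal O_e\setminus\mathcal O_e^+$, so $s(p)$ is a boundary leaf. ∎

We call a boundary leaf and the closed line given by (d) *associated*. For a closed line $c$, let $c^+$ be its end at its periodic point. We record two consequences.

* If $\beta$ is stable, then $B_\beta\subset\mathcal O_e^-$, and symmetrically. Hence $\mathcal O_e\cup\mathcal O_e^-$ and $\mathcal O_e\cup\mathcal O_e^+$ are connected.
* A ray in a leaf that is proper in $\mathcal O_e$ is either proper in $\mathcal O$, or *lands* at a point of $\partial S_\beta$ for a boundary leaf $\beta$ of the opposite type.

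## 4. Density

Let $\mathcal L^s$ and $\mathcal L^u$ be the families of stable and unstable leaves through points of $\Pi$. The following lemma replaces transitivity.

**Lemma 2.** *The union of the leaves of $\mathcal L^s$ is dense in $\mathcal O$, and likewise for $\mathcal L^u$.*

*Proof.* Let $Z=\{x:\omega(x)\text{ is a vertex}\}$. It is a $G$-invariant union of stable leaves, nonempty because $\Lambda\neq\emptyset$. Let $K$ be the union of all unstable faces that miss $Z$. Suppose that a nonempty connected open set $W$ misses all leaves of $\mathcal L^s$.

*Step 1: $K\ne\emptyset$.* By Lemma 1(d), $W$ misses $\partial\mathcal O_e^-$ for every $e$. So $\omega$ is constant on $W$. By (F3), $W$ meets a stable prong at a periodic point $p$, and $p\notin\Pi$. Thus $W\cap Z=\emptyset$. The stable leaves through $W$ cover initial segments of the two unstable prongs adjacent to this stable prong. By $g_p$-invariance, the face formed by these two prongs and $p$ misses $Z$.

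*Step 2: a ray bordering a gap of $K$.* The set $K$ is closed. Indeed, let $x_n\to x$, with $x_n$ on a face $\ell_n$ missing $Z$. After passing to a subsequence, either $\ell_n$ is a fixed face of $u(x)$, or all $\ell_n$ lie in one sector of $u(x)$. In the second case, each stable leaf meeting the face of this sector meets $\ell_n$ for large $n$, so that face misses $Z$. In both cases $x\in K$.

Every point of $K$ lies in some shadow. A face missing $Z$ that meets $\mathcal O_e$ is contained in $\mathcal O_e$, because stable boundary leaves lie in $Z$.

The regular points of $\mathcal O$ form a connected set, so $\partial K$ contains a regular point. Near it we find an edge $e$ and a nonsingular stable segment in $\mathcal O_e$ that meets $K$ only at one endpoint $z$. Let $\ell\ni z$ be a face missing $Z$, and let $\rho\subset\ell$ be a proper nonsingular ray from $z$. By holonomy, $K$ does not accumulate on any point of $\rho$ from the side of our segment. Call this the *gap side*. Moreover:

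$$\text{no nontrivial element of }G_e\text{ preserves }u(z).\tag{1}$$

Otherwise the periodic point of $u(z)$, which lies on $\ell$, would belong to $\Pi\subset Z$.

*Step 3: a strip.* Cover $P_e$ by finitely many $G_e$-orbits of rectangles having singular points only at corners. In each rectangle, call the first and last unstable plaques contained in $K$ *extreme*. By (1), only finitely many extreme plaques lie on $u(z)$. Remove an initial segment of $\rho$ so that it meets none of them.

In every rectangle meeting $\rho$, there is now a next plaque contained in $K$ on the gap side. So the stable segment leaving $x\in\rho$ on that side has a first return $x'$ to $K$. It lies in every rectangle of the cover containing $x$, and $(x,x')$ is nonsingular.

The segments $[x,x']$ sweep out a product-foliated strip $[0,1]\times[0,\infty)$ in $\mathcal O_e$, bounded by $\rho$ and an unstable ray $\rho'\subset K$. The cover is locally finite, so all unstable rays of the strip are proper in $\mathcal O_e$. A tail of $\rho'$ lies in a face $\ell'$ missing $Z$, and $\ell'\subset\mathcal O_e$. Hence $\rho'$, like $\rho$, is proper in $\mathcal O$.

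*Step 4: contradiction.* Since $\ell$ misses the stable leaves in $Z$, the conclusion of (F4) fails. So some interior unstable ray $r$ of the strip lands on a stable boundary leaf $\beta$. Let $d$ be the closed line associated with $\beta$.

Take a collar over a segment of $\partial S_\beta$ containing the landing points of $r$ and $d^+$. Make it thin enough to miss the closed sets $\ell$ and $\ell'$. Its stable plaques near $\beta$ meet $r$ and cannot cross $\rho$ or $\rho'$, so they lie in the strip. Therefore a tail of $d$ lies in the strip.

So for each $q$ in this tail, the stable segment leaving $q$ on one fixed side of $d$ first meets $K$ on $u(z)$. Choose $g\in G_e\setminus\{1\}$ preserving $d$ and its sides, and choose $q$ with both $q$ and $gq$ in the tail. Since $gK=K$, we get $g\,u(z)=u(z)$. This contradicts (1). ∎

## 5. Comparing the two flows

In this section we assume the order condition. All prongs are at points of $\Pi$. We call an object or a statement *common* if it is the same for $\varphi_1$ and $\varphi_2$.

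The tree $T$ with its $G$-action is common. So is each space $\mathcal O_v$, since it is the orbit space of $U_v$. The following subsets of $\mathcal O_v$ are common:

* the shadows $\mathcal O_e$ of edges adjacent to $v$;
* the points of $\Pi$ based at $v$;
* their leaves and prongs, because $s(p)=\{x\in\mathcal O_v:g_p^nx\to p\}$, and similarly for $u(p)$.

Only the transition maps between the spaces $\mathcal O_v$ depend on the flow. The lifted gluings are equivariantly homotopic, so left and right can be measured in exit planes as well as in entrance planes.

Name each sector of $s(p)$ by the unstable prong at $p$ that it contains. Then:

$$\text{if }\sigma\in\mathcal L^s\text{ is based at }v\text{ and }x\in\mathcal O_v\setminus\sigma,\text{ the sector of }\sigma\text{ containing }x\text{ is common.}\tag{2}$$

Indeed, $x$ can be joined to that prong inside $\mathcal O_v\setminus\sigma$: follow a path in $\mathcal O_v$ until just before it first hits $\sigma$, and then run alongside $\sigma$.

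### Closed lines

**Lemma 3.** *For every edge $e$, the set of prongs that are closed lines of $P_e$ is common. Hence so are the boundary leaves $\beta$ of $e$, the names of the sectors $S_\beta$, and the faces $\partial S_\beta$.*

*Proof.* By symmetry it suffices to take a stable prong $c$ at $p$, based at $v$, with $c\subset\mathcal O_e$ for $\varphi_1$, and to prove the same inclusion for $\varphi_2$. We use induction on the length of the directed path from $e$ to $v$. If $e$ ends at $v$, the inclusion takes place in $\mathcal O_v$ and is common.

Otherwise let $e'$ be the next edge, and let $w$ be the vertex between $e$ and $e'$. By induction $c\subset\mathcal O_{e'}$ for both flows. By Lemma 1(c), $g=g_p$ fixes $e$ and $e'$. The set $D=\mathcal O_e\cap\mathcal O_{e'}\subset\mathcal O_w$ is common, and it contains $c$ for $\varphi_1$.

Now work with $\varphi_2$, and suppose $c\not\subset\mathcal O_e$. The set $c\cap\mathcal O_e$ is connected and $g$-invariant, so it is empty. Hence $c\subset B_\beta$ for a $g$-invariant unstable boundary leaf $\beta$ of $e$.

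The connected set $\mathcal O_{e'}$ meets both $\mathcal O_e$ and $B_\beta$, so it contains a point of $\partial S_\beta$. This point does not enter $U_w$ through $e$. As it lies in $\overline{\mathcal O_e}$, it does not enter through any other edge either. Thus $\beta$ is based at $w$.

By $g$-invariance, $d=\beta\cap\mathcal O_{e'}$ is a closed line parallel to $c$. Being based at $w$, it is a closed line of $P_{e'}$ for both flows, and it is the same subset of the exit plane. For $\varphi_2$ it separates $c$ from $D$, whereas $c\subset D$ for $\varphi_1$. This violates the order condition. ∎

### Ends

Pairwise eventually disjoint proper rays in an oriented plane have a natural cyclic order.

**Lemma 4.** *Fix $e$. For each flow, the cyclic order on the ends of closed lines of $P_e$ comes from a linear order, chosen so that the following comparisons are common:*

(i) *between a stable end and an unstable end;*

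(ii) *between two ends of stable closed lines based at the terminal vertex of $e$.*

*Proof.* Give $P_e$ a $G_e$-invariant Euclidean or hyperbolic metric. A closed line at $p$ stays at bounded distance from an axis of $g_p$. So its ends converge to two distinct points of the circle at infinity, and these points are common. Since $G_e$ is discrete and cocompact, two closed lines share an ideal point only if they are parallel.

Cut the circle at a point different from these countably many ideal points. Ends are then ordered by their ideal points, and ties are broken by the left–right order of parallel lines. The order condition gives (i). The lines in (ii) are the same subsets of $P_e$ for both flows. ∎

Let $a$ be a prong meeting $\mathcal O_e$. By Lemma 1, either $a$ is a closed line, or its trace $a\cap\mathcal O_e$ is a segment whose ends land on two distinct boundary leaves. Give each end $r$ of the trace a *label*:

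* if $a$ is a closed line, the label is $r$ itself;
* otherwise it is $c^+$, where $c$ is the closed line associated with the boundary leaf on which $r$ lands.

Ends of stable traces have stable labels, and ends of unstable traces have unstable labels.

**Lemma 5.** *Let a stable prong $a$ and an unstable prong $b$ meet $\mathcal O_e$. The four ends of their traces have the same cyclic order as their labels. In particular, $a$ meets $b$ if and only if the two pairs of labels are linked.*

*Proof.* Suppose that an end $r$ lands on $\beta$ and has label $c^+\ne r$. Tails of $r$ and $c^+$ are two sides of a collar over a segment of $\partial S_\beta$. None of the other three ends, and none of their labels, lands on $\beta$. They are therefore eventually disjoint from this compact collar. So replacing $r$ by $c^+$ does not change the cyclic order, and we can replace the ends one at a time.

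A point of $a\cap b$ starts on the negative side of $e$ and ends on the positive side, so it lies in $\mathcal O_e$. The two traces are proper lines in this plane. They meet at most once, and they cross if they meet. So they meet exactly when their ends are linked. ∎

### Intersections

**Proposition 6.** *For $\sigma\in\mathcal L^s$ and $\tau\in\mathcal L^u$, whether $\sigma$ meets $\tau$ is common.*

*Proof.* A leaf contains at most one periodic point, so it suffices to treat a stable prong $a$ and an unstable prong $b$. Two cases are immediate. If $a$ and $b$ are based at the same vertex, the answer is common. If there is no directed path from $\alpha(b)$ to $\omega(a)$, they are disjoint for both flows.

Call a prong *settled at $e$* if whether it meets $\mathcal O_e$ is common and, when it does, its pair of labels is common. Closed lines of $P_e$ are settled at $e$ by Lemma 3. By Lemma 1, any other stable prong is settled at $e$ exactly when the set of unstable faces $\partial S_\beta$ of $e$ that it meets is common.

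Two pairs in a linear order are linked exactly when an odd number of the four comparisons between them read "$<$". So Lemmas 4(i) and 5 give:

> $(*)$ If $a$ and $b$ are both settled at some edge of the directed path from $\alpha(b)$ to $\omega(a)$, then whether they meet is common.

It remains to show that every prong is settled at every edge. Let $a$ be stable, based at $v$, and not a closed line of $P_e$. We may assume that a directed path begins with $e$ and ends at $v$, since otherwise $a$ misses $\mathcal O_e$. We use induction on its length.

Let $w$ be the terminal vertex of $e$. Let $\beta$ be an unstable boundary leaf of $e$, with associated stable closed line $c$. The orbits of $c$ cross $e$ and end at the base vertex $\alpha(\beta)$. So there is a directed path, possibly trivial, from $w$ to $\alpha(\beta)$. We must show that whether $a$ meets $\partial S_\beta$ is common.

If $w=v$, one of the two immediate cases applies. This starts the induction. By symmetry, every unstable prong is also settled at each edge leaving its base vertex.

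If $w\ne v$, let $e'$ be the next edge towards $v$. By induction $a$ is settled at $e'$. There are three cases.

1. *$\alpha(\beta)=w$.* The two prongs in $\partial S_\beta$ are settled at $e'$, so $(*)$ applies.
2. *The path from $w$ to $\alpha(\beta)$ begins with $e'$.* Then $c\subset\mathcal O_{e'}$. So $\beta$ is a boundary leaf of $e'$ with the same sector $S_\beta$, and the answer is common because $a$ is settled at $e'$.
3. *That path begins with another edge.* Then there is no directed path from $\alpha(\beta)$ to $v$, so $a$ misses $\beta$.

Unstable prongs are treated symmetrically. ∎

### Relative positions

**Proposition 7.** *For distinct $\sigma,\sigma'\in\mathcal L^s$, the sector of $\sigma$ containing $\sigma'$ is common. The same holds for $\mathcal L^u$.*

*Proof.* Let $v,v'$ be the base vertices. We use induction on their distance. For $v=v'$, apply (2). Otherwise let $e$ be the edge at $v$ in the direction of $v'$.

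Suppose that $e$ leaves $v$. The connected set $\mathcal O_e\cup\mathcal O_e^+$ contains $\sigma'$ and misses $\sigma$. The required sector is the one containing $\mathcal O_e$, which is common by (2). If $e$ enters $v$ and $\sigma$ misses $\mathcal O_e$, the same argument applies to $\mathcal O_e\cup\mathcal O_e^-$.

There remains the case where $e$ enters $v$ and $\sigma$ meets $\mathcal O_e$. Here $\sigma'\subset\mathcal O_e^-$. Choose the stable boundary leaf $\beta$ of $e$ with $\sigma'\subset B_\beta$ for $\varphi_1$, and let $d$ be its associated closed line.

*First, $\sigma'\subset B_\beta$ for $\varphi_2$ as well.* The orbits of $d$ cross every edge $f$ of the directed path from $\omega(\beta)$ to $v$. So $\beta$ is a boundary leaf of each such $f$, with the same set $B_\beta\subset\mathcal O_f^-$. Using $\varphi_1$, we see that $v'$ lies on the negative side of all these edges. Thus $\omega(\beta)$ lies on the geodesic from $v'$ to $v$, and it differs from $v$. Either $\beta=\sigma'$, or the induction hypothesis applies to $(\beta,\sigma')$. This proves the assertion.

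The set $B_\beta$ is connected and misses $\sigma$. So for both flows, $\sigma'$ lies in the same sector of $\sigma$ as $\beta$, namely the sector containing the end $d^+$.

*Second, this sector is common.* The line $\ell=\sigma\cap\mathcal O_e$ is the same subset of $P_e$ for both flows. By (2), the sectors containing its two sides are common. The side containing $d^+$ is determined by the cyclic order of $d^+$ and the two ends of $\ell$. By Lemma 5, we may replace these two ends by their labels.

The labels are ends of closed lines based at $v$. Indeed, as seen in Proposition 6, an unstable boundary leaf of $e$ that meets $\sigma$ is based at $v$. The label of each end can therefore be read in $\mathcal O_v$, so it is common. By Lemma 4, all three comparisons among these two labels and $d^+$ are common. Hence so is their cyclic order. ∎

## 6. Proof of Theorem A

Write $\mathcal O^i$ for the orbit space of $\varphi_i$.

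**Sufficiency.** Assume the order condition. Let $X_i\subset\mathcal O^i$ be the set of intersection points of leaves of $\mathcal L^s$ with leaves of $\mathcal L^u$. By Lemma 2, $X_i$ is dense in $\mathcal O^i$ and in each of these leaves. By Proposition 6, sending $\sigma\cap\tau$ to $\sigma\cap\tau$ defines an equivariant bijection $\delta:X_1\to X_2$.

Given three points on an unstable leaf, one lies between the other two exactly when its stable leaf separates their stable leaves. By Proposition 7, $\delta$ therefore preserves betweenness on each leaf of $\mathcal L^u$. The same holds on each leaf of $\mathcal L^s$.

Let $R_1\subset\mathcal O^1$ be a rectangle with sides on leaves of $\mathcal L^s\cup\mathcal L^u$. By (F1), the same four leaves bound a rectangle $R_2\subset\mathcal O^2$. On corresponding sides, $\delta$ is an order isomorphism between dense subsets, so it extends to a homeomorphism of these sides. Taking the product gives a homeomorphism $R_1\to R_2$ that preserves both foliations and agrees with $\delta$ on $X_1\cap R_1$.

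The interiors of these rectangles cover exactly the regular points. By density, the extensions agree on overlaps. Exchanging the two flows gives an inverse. So $\delta$ extends to an equivariant, foliation-preserving homeomorphism between the sets of regular points.

Suppose that there are singular points. Then both regular sets have infinitely many punctures, by (F1). Let $\Delta\subset\mathcal O^1$ be a small closed disc around a singular point $x$. The annulus $\delta(\operatorname{int}\Delta\setminus\{x\})$ is the set of regular points on one side of the Jordan curve $\delta(\partial\Delta)$. The unbounded side has infinitely many punctures. So the annulus is on the bounded side, which contains exactly one singular point $x'$. Setting $\delta(x)=x'$ extends $\delta$ continuously, and the same applies to its inverse.

We obtain an equivariant homeomorphism $\mathcal O^1\to\mathcal O^2$ preserving both foliations. It maps each leaf of $\mathcal L^s\cup\mathcal L^u$ to the leaf of the same name, so it fixes each point of $\Pi$. Now (F5) gives the required orbit equivalence.

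**Necessity.** An orbit equivalence as in the theorem induces an equivariant homeomorphism $\delta:\mathcal O^1\to\mathcal O^2$. It maps each leaf of $\mathcal L^s\cup\mathcal L^u$ to the leaf of the same name.

By Lemmas 1(b) and 2, $\mathcal O_e$ is the interior of the closure of the set of points $\sigma\cap\tau$, where $\sigma\in\mathcal L^s$ is based on the positive side of $e$ and $\tau\in\mathcal L^u$ on the negative side. So $\delta$ takes the shadow of $e$ to the shadow of $e$.

It thus induces a $G_e$-equivariant homeomorphism of $P_e$. This map is at bounded distance from the identity, so it preserves orientation. A closed line is the whole trace of its leaf, so a closed line occurring for both flows is sent to the line of the same name. By equivariance, directions of translation are preserved. Hence left and right are preserved, which is the order condition. ∎

## 7. Proofs of the corollaries

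**Corollary B.** The order condition is vacuous. For the example, note that the periodic points of a stable and a parallel unstable closed line lie on opposite sides of $P_e$ and are fixed by one nontrivial element. ∎

**Short gluings.** Suppose that a gluing is not short. Up to reversing time, some closed stable leaf crosses $U$. By Lemma 1(d), it crosses only finitely many times. After the last crossing it is an essential closed leaf $\gamma\subset L^s$ disjoint from $\psi(L^u)$. This is impossible in each of the following cases.

* *The laminations are filling.* The complementary regions of $\psi(L^u)$ are simply connected, so they cannot contain $\gamma$.
* *The interior of $U$ is finite-volume hyperbolic.* The crossing would sweep out an essential annulus between two different boundary tori.
* *The gluing is strongly transverse, and the hyperbolic plug has no attractors or repellers.* Then $L^s$ is nowhere dense, because a basic set whose stable set has interior is an attractor. The holonomy of $\gamma$ is contracting in one direction. So some stable half-leaf disjoint from $L^s\cup\psi(L^u)$ spirals onto $\gamma$. The complementary region containing it has $\gamma$ in its boundary. But that boundary consists of four arcs, and the stable ones end on $\psi(L^u)$, which $\gamma$ misses.

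**Corollary C.** Strong transversality forces $\Lambda\ne\emptyset$. By structural stability, as in [BY, §3.1], we may assume that the plug is fixed. We then have a path of homeomorphisms $\psi_t$, $t\in[1,2]$, with $L^s$ and $\psi_t(L^u)$ topologically transverse. Use this path as the homotopy.

The gluings are short, so the order condition involves only lifts $c$ and $d$ of closed leaves of $L^s$ and $L^u$. Suppose they are parallel, both invariant under $g\ne1$, where $g$ preserves the orientation of $P_e$. In the annulus $P_e/\langle g\rangle$, the images of $c$ and $\tilde\psi_t(d)$ are topologically transverse closed curves. Both meeting and being disjoint are therefore open conditions on $t$. The curves are disjoint for $t=1$, so they remain disjoint and keep their order. Theorem A applies. ∎

**Corollary D.** Consider a torus occurring in the product. Its closed leaves are finite in number, since their holonomy is contracting in one direction. They are disjoint parallel curves, so a fixed transverse direction orders them cyclically.

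The cyclic order of each of the two labelled families is determined by the plug and the homotopy class. The number of cyclic orders on their union that extend these two is
$$\frac{(a_j+b_j-1)!}{(a_j-1)!\,(b_j-1)!}.$$

Suppose that two short gluings give the same cyclic order on every such torus, and choose a homotopy between them. In a lift $P_e$, the two left–right orders of the closed lines differ by translating all unstable lines by one element of $G_e\cong\mathbb Z^2$. Appending a loop of translations of the torus to the homotopy composes $\tilde\psi_2$ with any chosen element of $G_e$. We can thus remove this difference on each torus independently. The remaining tori have no parallel pairs, so Theorem A applies and gives the bound.

Finally, let the interior of $U$ be finite-volume hyperbolic and let $M=U/\psi$ be orientable. All gluings are short, and $\Sigma$ is the JSJ family of $M$. By uniqueness of this family, two gluings yielding $M$ give involutions of $\partial U$ that are conjugate by a homeomorphism of $U$. By Mostow–Prasad rigidity, there are finitely many such homeomorphisms up to homotopy. So only finitely many homotopy classes of gluings occur, and the bound applies to each. ∎
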